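\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\Sec}[1]{\par\bigskip\noindent\textbf{#1}\par\nobreak\smallskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\title{On Klein's resolvents of the modular equation of level eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In 1879 Klein\footnote{\textit{Ueber die Transformation elfter Ordnung der elliptischen Functionen}, Math.\ Ann.\ 15 (1879). References are to Y.~Stone's translation, arXiv:2105.08602.} presented the Galois resolvent of the modular equation of level eleven as a curve of degree 20 in $\PP^4$. From it he obtained two explicit equations of degree eleven, one of them of the shape $J=F(z)$. My purpose is to prove these results by a route so short that the calculations can all be followed by hand. The full statement is collected in \S7, and \S8 adds the link with the multiplier equation of degree twelve.

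Klein classifies ten Riemann surfaces by their monodromy, appeals to a general theorem on the double curve of a Hessian, and bounds the genus of his curve from both sides. He finds his eleven-valued forms by expanding sums of squares and cubes of linear forms with cyclotomic coefficients, and carries his series to the tenth order. None of these steps is needed below. \textit{The eleven-valued quadric is fixed by Schur's lemma; the eleven-valued cubic is a second derivative of the Hessian; and the curve is smooth because it is, away from five points, an unramified covering of a plane cubic.} Both equations then follow from series taken to the third order.

The forms themselves, and the comparison of series at a cusp, are Klein's. So is the parametrization by theta constants, which he found afterwards and which I take as the starting point.\footnote{Math.\ Ann.\ 17 (1881); Klein and Fricke, \textit{Modulfunktionen}, Vol.~2, Part~V. For level seven compare N.~Elkies, \textit{The Klein quartic in number theory}, in \textit{The Eightfold Way} (1999).} V\'elu proved that the quartic theta relations define $X(p)$ for primes $p\ge7$, and Adler and Ramanan gave a modern treatment of the Hessian curve.\footnote{J.~V\'elu, Bull.\ Soc.\ Math.\ France, M\'em.\ 57 (1978); A.~Adler and S.~Ramanan, \textit{Moduli of Abelian Varieties}, Lecture Notes in Math.\ 1644 (1996). See also W.~L.~Edge, \textit{Klein's encounter with the simple group of order 660}, Proc.\ London Math.\ Soc.\ (1972), and J.~Stevens, arXiv:alg-geom/9512014. T.~Fisher, arXiv:1105.1706, checks by computer that the minors even generate the homogeneous ideal of the curve, which is not claimed here.} Jones and Zvonkin determined $F$ anew from the standpoint of dessins.\footnote{\textit{Klein's ten planar dessins of degree 11, and beyond}, arXiv:2104.12015.} I use none of their theorems, nor the theta relations. I have not met the arguments of \S\S3 and 4 in this form, but the literature on this group is old and large, and I claim no priority for single identities.

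\Sec{\S1 Five theta series and their collineations}

Put $q=e^{2\pi i\tau}$, $\rho=e^{2\pi i/11}$, $\Delta=\eta^{24}$ and $j=1728J=E_4^3/\Delta$. I assume the following textbook facts. The curve $X=X(11)$ has genus 26. It is a Galois covering of the $j$-line with the simple group $G=\mathrm{PSL}_2(\FF_{11})$ of order 660, ramified only over $j=0,1728,\infty$, with indices $3,2,11$. Its 60 cusps form one orbit, and $t=-e^{2\pi i\tau/11}$ is a local parameter at $\infty$. The curve $X_0(11)$ has genus one and two cusps, $\infty$ and $0$, of widths 1 and 11.

Define
\[
\theta_k=\sum_{n\in\ZZ,\ n\equiv k\ (11)}\Big(\frac{-4}{n}\Big)q^{n^2/88}=-\theta_{-k},
\qquad x_h=\frac{\theta_{3^h}}{\eta^9}\quad(h\in\ZZ/5).
\]
The indices $3^h=1,3,9,5,4$ are the quadratic residues modulo 11, and $x_0,\dots,x_4$ play the part of Klein's $y_1,y_9,y_4,y_3,y_5$. The terms $n=1,3,9,5,-7$ give
\begin{equation}
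t^4x=(1,\ t,\ t^{10},\ -t^3,\ t^6),\quad\text{each entry up to a factor }1+O(t^{11}).\label{cusp}
\end{equation}

For odd $n$ we have $n^2/88\equiv 3/8+7n^2/11\pmod 1$. Poisson summation over the classes modulo 44, with $\frac1{44}=\frac3{11}-\frac14$, gives
\[
\theta_k(-1/\tau)=\frac{\sqrt{-i\tau}}{i\sqrt{11}}\sum_{l\bmod 11}\rho^{3kl}\theta_l(\tau).
\]
Dividing by $\eta^9$ we obtain $x(\tau+1)=S^7x(\tau)$ and $x(-1/\tau)=\tau^{-4}\,Tx(\tau)$, where
\[
S=\operatorname{diag}(\rho^{k^2}),\qquad T=\Big(\frac{\rho^{3kl}-\rho^{-3kl}}{i\sqrt{11}}\Big),\qquad k,l=1,3,9,5,4 .
\]
The $x_h$ are linearly independent by \eqref{cusp}. So there is a representation $r$ of $\mathrm{PSL}_2(\ZZ)$ with
\begin{equation}
x(\gamma\tau)=(c\tau+d)^{-4}\,r(\gamma)\,x(\tau).\label{law}
\end{equation}

Recall the Weil representation of $\mathrm{SL}_2(\FF_p)$ attached to a nontrivial additive character $\psi$.\footnote{See P.~G\'erardin, J.~Algebra 46 (1977), or Appendix~I of Adler and Ramanan.} It acts on functions $\phi$ on $\FF_p$, and the matrices
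$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}a&0\\0&1/a\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ send $\phi(k)$ to
\[
\psi(k^2)\phi(k),\qquad \Big(\frac ap\Big)\phi(ak),\qquad \text{const}\cdot\sum_l\psi(-2kl)\phi(l).
\]
For $\psi(k)=\rho^{7k}$ its odd part agrees with $r$ on the first matrix, and up to a scalar on the third. The two representations therefore differ by a character of $\mathrm{SL}_2(\ZZ)$ that is trivial on the first matrix. The conjugates of that matrix generate the group, so the character is trivial. Hence:

\textit{The representation $r$ factors through $G$. The upper triangular subgroup $B$, of order 55, is generated by $S$ and the cyclic shift $R$ of the $x_h$.}

I identify $G$ with its image. This is Klein's group of 660 collineations, since his $T$ differs from ours by a cyclic shift. It consists of unitary matrices of determinant one. It is stable under complex conjugation, since $T$ is real. Moreover $G=B\cup BTB$. The ratios of the $x_h$ define an equivariant morphism $X\to\PP^4$, whose image I call $Y$.

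\Sec{\S2 The three invariant forms}

Write $[ab\ldots]$ for the cyclic sum $\sum_h x_{h+a}x_{h+b}\cdots$. The only triples of quadratic residues with sum zero are $\{a,a,9a\}$. Thus the cubic forms fixed by $B$ are the multiples of
\[
\nabla=[001]=x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0 .
\]
By \eqref{law}, $\Delta\cdot\nabla(x(\tau))$ is a function on $X_0(11)$, regular off the cusps. By \eqref{cusp} its value at $\infty$ is $-1$. At the cusp $0$ it has the expansion $\Delta\cdot\nabla(Tx)=O(t^{11-12})$, so it has at most a simple pole. On a curve of genus one such a function is constant. Therefore
\begin{equation}
\nabla(x(\tau))=-1/\Delta .\label{nabla}
\end{equation}
The average of $\nabla$ over $G$ is fixed by $B$, so it is a multiple of $\nabla$. By \eqref{law} and \eqref{nabla} it also takes the value $-1/\Delta$ at $x(\tau)$. Hence \textit{$\nabla$ is invariant under $G$.}

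We have $\nabla(t^4x)=t+O(t^{12})$, so on $X$ the form $\nabla$ has simple zeros at the 60 cusps and no others. Consequently \textit{a form of degree $d$ either vanishes identically on $X$ or has $20d$ zeros there.}

Half the Hessian matrix of $\nabla$ is
\[
N(x)=\begin{pmatrix}x_1&x_0&0&0&x_4\\x_0&x_2&x_1&0&0\\0&x_1&x_3&x_2&0\\0&0&x_2&x_4&x_3\\x_4&0&0&x_3&x_0\end{pmatrix},
\qquad g^{\mathsf T}N(gx)\,g=N(x)\quad(g\in G).
\]
So the span of its fifteen cofactors $H_{kl}$ is stable under $G$, and $H=\det N$ is invariant. Up to cyclic shift the cofactors are
\begin{equation}
\begin{aligned}
H_{02}&=x_0^2x_1x_4-x_0x_1x_3^2-x_2^2x_3x_4,\\
H_{01}&=x_1x_2x_3x_4-x_0^2x_3x_4+x_0^2x_2^2+x_0x_3^3,\\
H_{44}&=H_{01}-(x_1x_2^3+x_1^3x_4+x_0x_3^3).
\end{aligned}\label{minors}
\end{equation}
Expansion along a row gives
\[
H=3x_0x_1x_2x_3x_4+[00022]-[00034].
\]

The third invariant is $\sum_{g\in G}(gx)_0^{11}$, in which $x_0^{11}$ has the coefficient $\sum_g g_{00}^{11}$. The elements of $B$ contribute 11 to this coefficient. The other 605 contribute at most $605\,(2/\sqrt{11})^{11}<3$ in absolute value. So we may rescale the sum to an invariant $C=x_0^{11}+\cdots$. Then $\Delta^4C(x(\tau))$ is a holomorphic modular form of level one and weight 4 with constant term 1, that is, $E_4$. Hence \textit{on $X$ we have}
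\begin{equation}
C^3/\nabla^{11}=-j,\qquad C(t^4x)=1+O(t^{11}).\label{j}
\end{equation}

\Sec{\S3 The eleven-valued quadric and cubic}

The elements $\left(\begin{smallmatrix}4&0\\0&3\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-2\\1&-1\end{smallmatrix}\right)$ of $G$, which Klein takes from Betti, have orders 5 and 2. Their product has trace 1, hence order 3. They therefore generate a subgroup $A\cong A_5$ of index eleven, which contains $R$.

By Sylow's theorem every element of order 3 in $G$ is conjugate to $TS^7$ or its inverse. By Gauss's sum,
\[
\operatorname{tr}TS^7=\frac1{i\sqrt{11}}\sum_{k=1,3,9,5,4}(\rho^{-k^2}-\rho^{4k^2})=-1 .
\]
The irreducible characters of $A_5$ have degrees $1,3,3,4,5$ and values $1,0,0,1,-1$ at an element of order 3. So $A$ acts irreducibly on $\CC^5$. This representation is real, being the nontrivial part of the permutation representation on six points. Thus $A$ fixes a nonzero quadratic form, which, being fixed by $R$, has the shape
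\[
\varphi=\alpha[00]+\beta[01]+\gamma[02]=\tfrac12x^{\mathsf T}Mx .
\]
Since the group is unitary, both the matrix $\bar MM$ and the differential operator
\[
D=\sum_h\big(\bar\alpha\,\partial_h^2+\bar\beta\,\partial_h\partial_{h+1}+\bar\gamma\,\partial_h\partial_{h+2}\big)
\]
commute with $A$.

These two facts determine $\varphi$. First, $D\nabla=2(\bar\alpha+\bar\beta)\sum x_h$ is a linear form fixed by $A$, and so is zero. Hence $M$ is the circulant with first row $(2\alpha,-\alpha,\gamma,\gamma,-\alpha)$. Secondly, $\bar MM$ is scalar by Schur's lemma. Its entries off the diagonal give
\[
|\gamma|^2-4|\alpha|^2-(\bar\alpha\gamma+\alpha\bar\gamma)=0,\qquad |\alpha|^2+(\bar\alpha\gamma+\alpha\bar\gamma)=0 .
\]
So $\alpha\ne0$, and on taking $\alpha=1$ we get $\gamma+\bar\gamma=-1$ and $\gamma\bar\gamma=3$. That is, $\gamma=-\bar\lambda$, where
\[
\lambda=\frac{1+\sqrt{-11}}2,\qquad \bar\lambda=1-\lambda,\qquad\lambda^2=\lambda-3 .
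\]
Replacing $A$ by its complex conjugate changes the sign of $\sqrt{-11}$, so all that follows holds for either sign.

The cubic $DH$ is now also fixed by $A$. From the three terms of $H$ we read off
\begin{align*}
\textstyle\sum\partial_h^2H&=2[000]+6[003]-6[012],\\
\textstyle\sum\partial_h\partial_{h+1}H&=3[012]-[000]-3[003],\\
\textstyle\sum\partial_h\partial_{h+2}H&=3[024]+6[002]-3[004].
\end{align*}
\textit{Therefore $A$ fixes the two forms}
\begin{equation}
\begin{aligned}
\varphi&=[00]-[01]-\bar\lambda[02],\\
f=\tfrac13DH&=[000]+3[003]-3[012]+\lambda\big([004]-[024]-2[002]\big).
\end{aligned}\label{forms}
\end{equation}
These are Klein's $\varphi_0$ and $f_0$. I write $\varphi_v=\varphi\circ S^v$ and $f_v=f\circ S^v$ for $v=0,\dots,10$.

\Sec{\S4 The curve on which the minors vanish}

Let $Z\subset\PP^4$ be the scheme defined by the $H_{kl}$. It is stable under $G$. Its points are the singular points of $H=0$.\footnote{The derivatives of $H$ are combinations of the cofactors, so they vanish on $Z$. Where $N$ has rank four and kernel $\CC u$, the $\partial_hH$ are a common nonzero multiple of the numbers $u_{h-1}^2+2u_hu_{h+1}$. If these all vanished, the numbers $m_h=u_h^2u_{h+1}$ would satisfy $m_{h-1}=-2m_h$ and hence be zero. Then $u_hu_{h+1}=0$ and $u_{h-1}^2=0$ for all $h$, which is absurd.}

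The only nonzero minor of order four of $N(1,t,0,0,0)$ is $-t^3$. By \eqref{cusp}, every form in the span of the $H_{kl}$ therefore vanishes to order at least 3 at $\infty$, and by symmetry at every cusp. This gives 180 zeros, where a quartic can have only 80. Hence \textit{$Y$ is contained in $Z$.}

For the converse, consider first the torus $\Omega\subset\PP^4$ on which no coordinate vanishes. Put $m_h=x_h^2x_{h+1}$, and let $\pi:\Omega\to\Omega$ be the homomorphism $x\mapsto m$.\footnote{Passing to the monomials of an equation is the device used for Delsarte surfaces by T.~Shioda, Amer.\ J.\ Math.\ 108 (1986).} A point of its kernel can be scaled so that every $m_h=1$, which means $x_{h+1}=x_h^{-2}$ and $x_0^{33}=1$. Up to a common cube root of unity, this gives $x_h=\rho^{v\cdot9^h}$. So $\pi$ is the unramified quotient by $\langle S\rangle$.

Now $x_0x_4H_{02}=m_0m_4-m_0m_3-m_2m_4$. With $m=(1:a:b:c:d)$, three cyclic shifts of this relation read
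\[
a=ad+c,\qquad ab=b+ad,\qquad bc=ac+b .
\]
The first two express $c=a+b-ab$ and $d=b-b/a$ through $a$ and $b$. The third becomes
\[
(1-a)b^2-(1-a^2)b-a^2=0 .
\]
As a quadratic in $b$, this has coprime coefficients and the squarefree discriminant
\[
(a-1)(a^3-3a^2-a-1).
\]
So it defines a smooth irreducible affine curve, and the three relations define a smooth irreducible curve $E$ in $\Omega$. We have
\[
Y\cap\Omega\ \subset\ Z\cap\Omega\ \subset\ \pi^{-1}(E).
\]
The curve on the right is smooth, and $\langle S\rangle$ permutes its components transitively. The curve on the left is nonempty, closed in $\Omega$, and stable under $S$. So all three coincide, even as schemes.

Next take a point of $Z$ outside $\Omega$, say with $x_0=0$. The five shifts of the trinomial $H_{01}-H_{44}$ in \eqref{minors} reduce to
\[
x_2^3x_4,\qquad x_2x_4^3+x_1^3x_3,\qquad x_1x_3^3+x_3x_4^3,\qquad x_1x_2^3+x_1^3x_4,\qquad x_2x_3^3+x_1x_4^3 .
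\]
Taken in this order, they force $x_2x_4$, $x_1x_3$, $x_3x_4$, both $x_1x_2$ and $x_1x_4$, and finally $x_2x_3$ to vanish. So the point is a coordinate vertex. No entry of $T$ is zero, so $T$ carries the point into $\Omega$. Hence $Z=Y$, and this curve is smooth everywhere.

By \eqref{j} the function field of $Z$ lies between $\CC(j)$ and $\CC(X)$. It is stable under $G$, so it is the fixed field of a normal subgroup. That subgroup is not $G$, because $S$ moves $x_1/x_0$. Since $G$ is simple, it is trivial. Thus:

\textit{The theta series map $X$ isomorphically onto $Z$. In particular $Z$ is smooth and irreducible, of degree 20 and genus 26.}

\Sec{\S5 The first equation of degree eleven}

Evaluated at $t^4x$ and taken modulo $t^4$, our forms are
\begin{equation}
\nabla=t,\qquad C=1,\qquad\varphi=1-t+t^2+\bar\lambda t^3,\qquad f=1+\lambda t^2-2t^3.\label{series}
\end{equation}
The group $A$ has no element of order 11, so it permutes the 60 cusps simply transitively. Hence $z=f/\nabla$ has just one pole on $X/A$, and that pole is simple. So $z$ is a coordinate on $X/A\cong\PP^1$. \textit{Every function on $X$ that is fixed by $A$ and regular off the cusps is a polynomial in $z$, of degree equal to the order of its pole in $t$.}

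Apply this to $\varphi^3/\nabla^2$. Since $\varphi^3=1-3t+6t^2+\cdots$, we find from \eqref{series}
\begin{equation}
\varphi^3/\nabla^2=P_2(z)=z^2-3z+6-2\lambda .\label{P2}
\end{equation}
The roots of $P_2$ are distinct. At a zero of $\varphi$ of order $n$, which cannot be a cusp, $z$ therefore has ramification index $3n$. As $j$ is a polynomial in $z$, its own index there is a multiple of $3n$. This forces $n=1$ and $j=0$, so that $C$ vanishes too. Hence $C/(\varphi\nabla^3)$ is regular off the cusps, and equals a monic cubic $z^3+az^2+bz+c$. By \eqref{series}, modulo $t^4$,
\[
1+t+(\lambda-2)t^3=C/\varphi=1+at+(3\lambda+b)t^2+(2a\lambda+c-6)t^3 .
\]
Therefore
\begin{equation}
C/(\varphi\nabla^3)=P_3(z)=z^3+z^2-3\lambda z+4-\lambda .\label{P3}
\end{equation}
With \eqref{j} this gives \textit{the equation sought:}
\begin{equation}
-j=P_2(z)P_3(z)^3 .\label{first}
\end{equation}
The eleven functions $z_v=f_v/\nabla=\rho^{3v}t^{-1}+\cdots$ are distinct conjugates of $z$, so they are all its roots.

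It remains to factor $1728-j$. The derivative of $P_2P_3^3$ is $11P_3^2Q_4$, where
\[
Q_4=\tfrac1{11}(P_2'P_3+3P_2P_3')=z^4-2z^3+3\bar\lambda z^2+(4+2\lambda)z-6-3\lambda .
\]
The ramification indices of $X/A$ over the $j$-line divide those of $X$. So no root of $P_2P_3^3$ has multiplicity above 3. Hence $P_2P_3$ is squarefree, and therefore prime to $Q_4$. The roots of $Q_4$ must then be critical points over $j=1728$. They are exactly double roots of $P_2P_3^3+1728$, and so simple roots of $Q_4$. Thus
\[
P_2P_3^3+1728=Q_3Q_4^2
\]
for a monic cubic $Q_3=z^3+a'z^2+b'z+c'$. Differentiation gives $Q_3'Q_4+2Q_3Q_4'=11P_3^2$, in which the coefficients of $z^5,z^4,z^3$ are
\begin{gather*}
10a'-18=22,\qquad 9b'-16a'+21\bar\lambda=11-66\lambda,\\
8c'-14b'+18\bar\lambda a'+20+10\lambda=88-88\lambda .
\end{gather*}
Hence
\[
Q_3=z^3+4z^2+(6-5\lambda)z+10-12\lambda .
\]
As a check, $P_2P_3^3$ and $Q_3Q_4^2$ take at $z=0$ the values $-18-198\lambda$ and $1710-198\lambda$.

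\Sec{\S6 The second equation of degree eleven}

Choose a cube root of $\nabla$, and put $\xi=\varphi/\nabla^{2/3}$ and $\kappa=-C/\nabla^{11/3}$, so that $\kappa^3=j$. Equations \eqref{P2} and \eqref{P3} say that
\[
\xi^3=P_2(z),\qquad -\kappa/\xi=P_3(z),
\]
and we have only to eliminate $z$. Write $u=\xi^3$. Since $P_3=(z+4)P_2+(6-\lambda)z-20+7\lambda$, we have
\[
-\kappa/\xi=Wz+V,\qquad W=u+6-\lambda,\quad V=4u-20+7\lambda .
\]
The two solutions of $P_2(z)=u$ have sum 3 and product $6-2\lambda-u$. The two values of $Wz+V$ therefore have the sum $3W+2V=11(u+\lambda-2)$ and the product
\[
(6-2\lambda-u)W^2+V(3W+V)=-u^3+22u^2-(121-44\lambda)u+88-176\lambda .
\]
Substitute $-\kappa/\xi$ in the quadratic with this sum and product, and multiply by $-\xi^2$. \textit{The result is}
\begin{equation}
\xi^{11}-22\xi^8+(121-44\lambda)\xi^5-11\kappa\xi^4+88(2\lambda-1)\xi^2-11(\lambda-2)\kappa\xi-\kappa^2=0 .\label{second}
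\end{equation}
The same holds for each $\xi_v=\varphi_v/\nabla^{2/3}$. These are distinct, because $\varphi_v$ begins with $\rho^{2v}$, so they are all the roots.

\Sec{\S7 The results collected}

We have proved the following, which contains the statements of Klein's \S10.\footnote{In that section of the translation, $C^2$ in the formula for $J$ should read $C^3$, and $11g_2$ should read $12g_2$. In its formula (10), $y_3y_5y_9$ should read $y_4y_5y_9$.} Either sign of $\sqrt{-11}$ may be chosen.

\begin{enumerate}
\item[1)] \textit{The fifteen equations $H_{kl}=0$ define a smooth irreducible curve of degree 20 and genus 26, the double curve of the Hessian $H=0$. The map $\tau\mapsto(\theta_1:\theta_3:\theta_9:\theta_5:\theta_4)$ identifies it, equivariantly, with $X(11)$. The system}
\[
H_{kl}=0,\qquad J=-\frac{C^3}{1728\,\nabla^{11}}
\]
\textit{is thus the Galois resolvent of degree 660. For each $J$ its solutions form a single orbit of the 660 collineations.}

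\item[2)] \textit{With $f$ as in \eqref{forms}, the eleven functions $z_v=f_v/\nabla$ are the roots of the equation}
\[
J:(J-1):1=P_2P_3^3:Q_3Q_4^2:-1728,
\]
\textit{where}
\begin{align*}
P_2&=z^2-3z+5-\sqrt{-11},\\
P_3&=z^3+z^2-3\,\tfrac{1+\sqrt{-11}}2\,z+\tfrac{7-\sqrt{-11}}2,\\
Q_3&=z^3+4z^2+\tfrac{7-5\sqrt{-11}}2\,z+4-6\sqrt{-11},\\
Q_4&=z^4-2z^3+3\,\tfrac{1-\sqrt{-11}}2\,z^2+(5+\sqrt{-11})z-3\,\tfrac{5+\sqrt{-11}}2 .
\end{align*}

\item[3)] \textit{With $\varphi$ as in \eqref{forms}, the eleven quantities $\xi_v=\varphi_v/\nabla^{2/3}$ are the roots of}
\[
\xi^{11}-22\xi^8+11(9-2\sqrt{-11})\xi^5-11\kappa\xi^4+88\sqrt{-11}\,\xi^2-11\,\tfrac{-3+\sqrt{-11}}2\,\kappa\xi-\kappa^2=0 .
\]
\textit{Here $\kappa=-C/\nabla^{11/3}$ is a value of $12g_2/\sqrt[3]{g_2^3-27g_3^2}$. The two equations are related by $\xi_v^3=P_2(z_v)$.}
\end{enumerate}

The transcendental solution comes with the proof. Taking $\nabla^{1/3}=-\eta^{-8}$ in \eqref{nabla} and writing $\theta=\eta^9x$, we have
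\[
z_v=-f_v(\theta)/\eta^3,\qquad \xi_v=\varphi_v(\theta)/\eta^2,\qquad\kappa=E_4/\eta^8 .
\]

\Sec{\S8 Passage to the multiplier equation}

Klein solves his equations instead through the multiplier equation of degree twelve. Up to a common factor, the square roots of its roots are $\sqrt{-11}\,A_0$ and
\[
\eta\Big(\frac{\tau+24v}{11}\Big)=A_0+\sum_{a=1,3,9,5,4}\rho^{av}A_a,
\]
where
\[
A_0=\eta(11\tau),\qquad A_{k^2}=\sum_{n\in\ZZ,\ n\equiv k\ (11)}\Big(\frac{12}n\Big)q^{n^2/264}\quad(11\nmid k).
\]
His final formulas follow at once from the quintuple product identity.\footnote{See S.~Cooper, \textit{The quintuple product identity}, Int.\ J.\ Number Theory 2 (2006). The dissection of $\eta$ obtained here is that of Atkin and Swinnerton-Dyer, Proc.\ London Math.\ Soc.\ (3) 4 (1954).} With $e(w)=e^{2\pi iw}$ and $\vartheta(w)=\sum_{n\in\ZZ}\big(\frac{-4}n\big)e(n^2\sigma/8+nw/2)$, this identity states that
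\[
\eta(\sigma)\,\frac{\vartheta(2w)}{\vartheta(w)}=\sum_{n\in\ZZ}\Big(\frac{12}n\Big)e(n^2\sigma/24+nw/2).
\]
Put $\sigma=11\tau$ and $w=2k\tau$, and complete the squares. Then
\[
\vartheta(w)=-q^{-2k^2/11}\theta_{4k},\qquad\vartheta(2w)=-q^{-8k^2/11}\theta_{8k},
\]
and the right side is $q^{-6k^2/11}A_{k^2}$. Hence $A_{k^2}/A_0=\theta_{8k}/\theta_{4k}=-\theta_{3k}/\theta_{4k}$.

Now put $y_{k^2}=\theta_{9k}$ for each quadratic residue $k$. This is a cyclic shift of the point $x(\tau)$, and so is another solution of the system in \S7 for the same $J$. \textit{For this solution}
\[
\frac{y_{4a}}{y_{5a}}=-\frac{A_0}{A_a}\qquad(a=1,4,5,9,3),
\]
\textit{which are the five formulas (36) that close Klein's paper.}

\end{document}
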